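\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.8cm,right=2.8cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Failure of Dissipation Independence]{Failure of Dissipation Independence \\ for Passive Scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a divergence-free vector field on $\TT^2$, H\"older continuous with every exponent $\alpha<1$, we associate the set of orders $s>0$ for which the vanishing term $\kappa(-\Delta)^s$ dissipates a passive scalar anomalously. We prove that the sets obtained in this way are exactly the $G_{\delta\sigma}$ subsets of $(0,\infty)$. We also construct a field that has no anomaly under molecular diffusion, while every hyperdiffusion dissipates every nonconstant datum uniformly for small $\kappa$. Thus the dissipative anomaly is not independent of the dissipation mechanism.
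\end{abstract}

\maketitle

\section{Introduction}

Let $\TT^2:=(\R/2\pi\Z)^2$, and let $\mathcal U$ be the class of divergence-free vector fields that belong to $L^\infty([0,1],C^\alpha(\TT^2,\R^2))$ for every $\alpha<1$. Given $u\in\mathcal U$ and $s>0$, we study the equation
\begin{align}\label{eq:main}
\partial_t\theta^\kappa+u\cdot\nabla\theta^\kappa+\kappa(-\Delta)^s\theta^\kappa=0,
\qquad \kappa\in(0,1),
\end{align}
with datum $\theta_0\in L^2(\TT^2)$. The value $s=1$ corresponds to molecular diffusion, $s>1$ to hyperdiffusion, and $s<1$ to fractional diffusion. There is a unique solution in the energy class (Lemma~\ref{lem:wp}), and we write
\begin{align*}
D^\kappa_s(\theta_0):=\kappa\int_0^1\|(-\Delta)^{s/2}\theta^\kappa_t\|_{L^2}^2\,dt .
\end{align*}
The set of orders for which $u$ has \emph{anomalous dissipation} is
\begin{align*}
\Sigma(u):=\Big\{s>0\,:\,\limsup_{\kappa\downarrow0}D^\kappa_s(\theta_0)>0\ \text{ for some }\theta_0\in L^2(\TT^2)\Big\}.
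\end{align*}

The cascade picture of turbulence suggests that $s$ is irrelevant. The flow is thought to carry variance to small scales at a rate of its own, and the dissipative term only to decide at which scale the variance is removed. This hypothesis of \emph{dissipation independence} underlies the use of hyperviscosity in simulations \cite{BoOr95,LaCaPo05}. Eyink and Xin \cite{EyXi96,EyXi96b} confirmed it for the stationary correlation functions of the Kraichnan model, where the velocity is white in time. For a fixed velocity field it predicts that $\Sigma(u)$ is either empty or all of $(0,\infty)$. To our knowledge it was not known whether an anomaly for one value of $s$ forces an anomaly for any other.

For $s=1$, deterministic examples of anomalous dissipation are by now numerous, see for instance \cite{DrElIyJe22,CoCrSo23,ArVi25,JoSo24,HeRo25,BuSzWu26}. Elgindi and Liss \cite{ElLi24} found one in $\mathcal U$ that works for all smooth nonconstant data, and Liss, Luan and Tan \cite{LiLuTa26} reached every concave non-Osgood modulus of continuity.

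It is also known that the limit $\kappa\downarrow0$ may depend on the sequence of diffusivities \cite{CoCrSo23,HuTi25}. Galeati, Giovagnini and Sorella \cite{GaGiSo26} extended this to each fixed $s\le1$. These results compare different diffusivities for one operator, and they leave open how anomalies for different operators are related. In another direction, Pappalettera \cite{Pa26} showed that non-uniqueness for the inviscid equation does not imply $1\in\Sigma(u)$, answering a conjecture of \cite{BaBoDeMa26}. His example is a planar autonomous field of class $C^\alpha$, for any fixed $\alpha<1$.

We determine all the possible sets $\Sigma(u)$. Recall that a $G_{\delta\sigma}$ set is a countable union of countable intersections of open sets.

\begin{theorem}\label{thm:main}
A set $\Sigma\subset(0,\infty)$ equals $\Sigma(u)$ for some $u\in\mathcal U$ if and only if it is a $G_{\delta\sigma}$ set. In that case $u$ can be chosen in $C^\infty([0,1],C^\alpha(\TT^2,\R^2))$ for every $\alpha<1$, and with the following properties.
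\begin{itemize}
\item[(i)] If $s\in\Sigma$, there is a sequence $\kappa_n\to0$ such that $\liminf_n D_s^{\kappa_n}(\theta_0)>0$ for every nonconstant $\theta_0\in L^2(\TT^2)$.
\item[(ii)] If $s\notin\Sigma$, then for every $\theta_0\in L^2(\TT^2)$
\begin{align}\label{eq:no.anomaly}
\lim_{\kappa\downarrow0}D^\kappa_s(\theta_0)=0,
\qquad
\lim_{\kappa\downarrow0}\|\theta^\kappa_1-\theta_0\|_{L^2}=0 .
\end{align}
\end{itemize}
\end{theorem}

For example, the Laplacian can be the only anomalous operator in the family \eqref{eq:main}, or the only one that is not anomalous. The anomalous orders can also be exactly the rational ones. In particular, no condition on $u$ alone characterizes anomalous dissipation for two different values of $s$ at once.

The anomaly in Theorem~\ref{thm:main} occurs along a sequence of diffusivities. Our second result shows that dissipation independence also fails for anomalies that hold for all small $\kappa$.

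\begin{theorem}\label{thm:strong}
For every $s_0>0$ there is $u\in\mathcal U$, with the regularity stated in Theorem~\ref{thm:main}, such that \eqref{eq:no.anomaly} holds for every $s\le s_0$ and every $\theta_0\in L^2(\TT^2)$, whereas
\begin{align*}
\liminf_{\kappa\downarrow0}D^\kappa_s(\theta_0)>0
\qquad\text{for every }s>s_0\text{ and every nonconstant }\theta_0\in L^2(\TT^2).
\end{align*}
\end{theorem}

For $s_0=1$, every hyperdiffusive model of this flow has a robust anomaly that is absent under molecular diffusion. We do not decide whether the inequalities between $s$ and $s_0$ can be reversed in Theorem~\ref{thm:strong}, nor whether planar autonomous examples exist.

\subsection{Idea of the proof}
Suppose that a shear of frequency $k$ is switched on and then undone within a time $\tau$, and that it imprints on the scalar a fluctuation of size $\delta$. Put $\gamma:=\kappa k^{2s}\tau$. If $\gamma\ll1$ the fluctuation is recovered almost intact, and if $\gamma\gg1$ it never forms. Heuristically, the energy lost is $\delta^2\min\{\gamma,\gamma^{-1}\}$. So the shear matters only near the line
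\begin{align*}
\log(1/\kappa)=2s\log k+\log\tau
\end{align*}
in the plane with coordinates $(s,\log(1/\kappa))$.

At generation $q$ we use $q^6$ types of shears, whose lines are tangent to an arc of parabola lying over an interval $I_q$. Each type dissipates at most $q^{-3}$. About $q^3$ lines pass near each point of the arc, but only boundedly many pass near a point whose abscissa is away from $I_q$. Hence generation $q$ can dissipate for $s\in I_q$, and is negligible for all $\kappa$ when $s$ is away from $I_q$.

To make the velocity H\"older continuous, each generation acts while the previous one is at rest, and so takes advantage of the gradients already created. Nested shears that are later undone appear in \cite{CoCrSo23,HuTi25}. The passage of an effective diffusivity from one scale to the next is the mechanism of \cite{ArVi25}. For Theorem~\ref{thm:strong} we add short-lived shears whose lines cover all small $\kappa$. When $s\le s_0$, they reach their resonance while the gradient on which they should act is still suppressed by diffusion.

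The upper bound on the dissipation adapts to $(-\Delta)^s$ the criterion of \cite[Proposition 4.3]{Pa26}: we compare $\theta^\kappa$ with inviscid transport by a smooth truncation of $u$, and measure the discarded part in a negative norm. The functional involved is of the kind used in variational principles for effective diffusivity \cite{FaPa94}. For the lower bound we apply each shear with four phases. Averaging over the phase of a shear is also used in \cite{LiLuTa26}. Here it gives an exact identity between test functions of consecutive generations, so that no constant is lost from one scale to the next.

\subsection{Organization of the paper}
Section~\ref{sec:tree} fixes the parameters and the time intervals on which the shears act. Section~\ref{sec:field} defines $u$ and gives estimates for a single shear. Sections~\ref{sec:absence} and \ref{sec:presence} contain the criteria for absence and presence of anomalous dissipation. In Section~\ref{sec:order} we count resonances and prove the two theorems.

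Logarithms are in base $2$, and $\TT^2$ carries the normalized Lebesgue measure. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2$, and $\|f\|_s^2:=\sum_{\xi\ne0}|\xi|^{2s}|\hat f(\xi)|^2$. Negative $s$ is used only for functions of mean zero. Implicit constants are absolute in Section~\ref{sec:tree}. Afterwards they may depend on $s$ and on the construction, but never on $\kappa$, on the generation or on the time interval under consideration.

\section{A tree of time intervals}\label{sec:tree}

\subsection{Choice of parameters}
For every $q\ge2$ let $I_q$ be a compact interval of length $\ell_q$ and let $\eta_q$ be a number, with
\begin{align}\label{eq:data}
I_q\subset(0,q],\qquad \ell_q\ge1/q,\qquad 1/q\le\eta_q\le1 .
\end{align}
They will be chosen in Section~\ref{sec:order}. A \emph{type} $i$ of generation $q$ consists of a frequency $k_i$, a time $\tau_i$ and a weight $\omega_i$. There are two families of types.

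The family $\cB_q$ of \emph{branching} types is indexed by $i=1,\dots,q^6$. With $r_i:=\min I_q+i\ell_qq^{-6}$ and $A_q:=q^6\ell_q^{-2}\le q^8$, we set
\begin{align}\label{eq:branching}
\log k_i:=\lceil q^{13}+A_qr_i\rceil,\qquad
\log\frac1{\tau_i}:=\lceil q^{12}+A_qr_i^2\rceil,\qquad
\omega_i:=\eta_qq^{-3}.
\end{align}
Their total weight is $w_q:=\eta_qq^3\ge q^2$.

The family $\cT_q$ of \emph{terminal} types is empty in the proof of Theorem~\ref{thm:main}. In the proof of Theorem~\ref{thm:strong} it is indexed by the integers $n\in[q^{12},q^{25/2}]$, with
\begin{align}\label{eq:terminal}
\log k_n:=(q-1)^{13}+n,\qquad
\log\frac1{\tau_n}:=\lceil (q-1)^{12}+q^{11}+2s_0n\rceil,\qquad
\omega_n:=\Big(\frac{q^{12}}n\Big)^4 .
\end{align}

All weights lie in $[q^{-4},1]$. For branching types, $\log k_i=q^{13}+O(q^9)$ and $\log(1/\tau_i)=q^{12}+O(q^{10})$. Hence, for $i\in\cB_q\cup\cT_q$ and $i'\in\cB_{q-1}$,
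\begin{align}\label{eq:separation}
\log(k_i/k_{i'})\ge q^{12}-O(q^9),\qquad \log(\tau_{i'}/\tau_i)\ge q^{11}-O(q^{10}).
\end{align}

\subsection{Recursion}
Fix a large integer $q_0$. We define closed time intervals called \emph{nodes}, each with a generation and a direction in $\{1,2\}$. The two \emph{roots} are $J_1:=[0,1/2]$ and $J_2:=[1/2,1]$. They have generation $q_0-1$ and directions $1$ and $2$, and they count as branching nodes.

Let $P$ be a branching node of generation $q-1$. In the left half of $P$ choose non-overlapping intervals of length $2^{-q}|P|$, one for each type $i\in\cB_q\cup\cT_q$. Divide the interval of type $i$ into \emph{blocks} of length $8\tau_i$. Divide each block into four \emph{pulses} $\hat K$ of length $2\tau_i$, and give them the phases $p=0,1,2,3$.

The middle half $K$ of a pulse $\hat K$ is a node of generation $q$ and type $i$, and we call it a \emph{child} of $P$. Its direction is the one different from that of $P$. It is branching or terminal according to its type, and terminal nodes have no children.

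For large $q_0$ this construction is possible. Indeed, there are at most $2^{q-1}$ types of generation $q$, all lengths are powers of $2$, and $8\tau_i\le2^{-q}|P|$ by \eqref{eq:separation}.

Let $N_i$ be the number of nodes of type $i$. For a node $K$ of type $i$ with parent $P$ we put $k_K:=k_i$, $\tau_K:=\tau_i=|K|$ and
\begin{align*}
\delta_K:=(\omega_i/N_i)^{1/2},\qquad G_K:=k_K\delta_K,\qquad d_K:=\frac{\delta_K}{G_P},\qquad \sigma_K:=k_Kd_K=\frac{G_K}{G_P}.
\end{align*}
For the roots we set $k=\delta=G=1$. Let $L_q$ be the total length of the branching nodes of generation $q$, and put $\pi_J:=|J|/L_q$ for any such node $J$.

\begin{lemma}\label{lem:tree}
If $q_0$ is large, every child $K$ of generation $q$ of a node $P$ satisfies
\begin{align}\label{eq:small}
\frac{k_P}{k_K}+d_Kk_P\le2^{-10q},
\qquad\text{and}\qquad
\sigma_K\ge2^q\ \text{ if $K$ is branching.}
\end{align}
If $J$ is a branching node of generation $j$, and $i$ is a type of generation larger than $j$, then
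\begin{align}\label{eq:weights}
\sum_{K\subset J\text{ of type }i}\delta_K^2=\pi_J\,\omega_i,
\qquad\text{and}\qquad
\delta_J^2=w_j\pi_J\ \text{ if $J$ is not a root.}
\end{align}
\end{lemma}

\begin{proof}
For every type $i$ of generation $q$ we have $N_i\tau_i=2^{-q-1}L_{q-1}$. Hence $L_q=q^62^{-q-1}L_{q-1}$, so that $\log L_q=O(q^2)$ and $\log\delta_K^2=\log\tau_K+O(q^2)$.

Since $d_Kk_P=\delta_K/\delta_P$, the first inequality in \eqref{eq:small} follows from \eqref{eq:separation}. For branching $K$ we get $\log\sigma_K=13q^{12}+O(q^{11})$, which gives the second. When $P$ is a root, both inequalities follow directly from \eqref{eq:branching} and \eqref{eq:terminal}.

The number of nodes of type $i$ contained in $J$ is $|J|$ times a constant depending only on $i$ and $j$. It therefore equals $\pi_JN_i$, which gives the first identity in \eqref{eq:weights}. If $J$ has type $i$, then $N_i\tau_i=j^{-6}L_j$, and so $\delta_J^2=\omega_ij^6\tau_i/L_j=w_j\pi_J$.
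\end{proof}

\section{Construction of the velocity field}\label{sec:field}

Whenever $K$ is a child of $P$, we denote by $e$ the direction of $P$ and by $e'$ that of $K$. If $K$ has phase $p$, define
\begin{align*}
\sn_K:=\sqrt2\sin(k_Kx_{e'}+p\pi/2),\qquad \cs_K:=\sqrt2\cos(k_Kx_{e'}+p\pi/2),
\end{align*}
and, for $\lambda\in\R$,
\begin{align*}
S_K^\lambda(x):=x+\lambda d_K\sn_K(x)\,\mathbf e_e,\qquad U_K^\lambda f:=f\circ S^\lambda_K,\qquad U_K:=U_K^1 .
\end{align*}
Here $\mathbf e_1,\mathbf e_2$ is the standard basis. The operators $U^\lambda_K$ form a group of isometries of $L^2$. They commute with $\partial_e$ and with multiplication by functions of $x_{e'}$, and
\begin{align}\label{eq:chain}
\partial_{e'}U_K=U_K(\partial_{e'}+\sigma_K\cs_K\partial_e),
\qquad
\frac{d}{d\lambda}U_K^\lambda f=d_K\sn_KU^\lambda_K\partial_ef .
\end{align}

Fix $\chi\in C_c^\infty((0,2),[0,1])$ equal to $1$ near $[1/2,3/2]$, and let $\lambda_K(t):=\chi((t-\min\hat K)/\tau_K)$. The velocity field is
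\begin{align*}
u:=\sum_Ku_K,\qquad u_K(t,x):=-\lambda_K'(t)\,d_K\,\sn_K(x)\,\mathbf e_e ,
\end{align*}
where the sum runs over all nodes except the roots. The field $u_K$ is divergence-free and is supported in time inside $\hat K\setminus K$, so at most one term is active at any time. By \eqref{eq:chain},
\begin{align}\label{eq:exact}
(\partial_t+u_K\cdot\nabla)\,U_K^{\lambda_K(t)}f=0\qquad\text{for every smooth }f .
\end{align}

\begin{lemma}\label{lem:regularity}
The field $u$ belongs to $C^\infty([0,1],C^\alpha(\TT^2,\R^2))$ for every $\alpha<1$.
\end{lemma}

\begin{proof}
Let $K$ have generation $q>q_0$. By \eqref{eq:small}, $d_K\le1/k_P\le2^{-(q-1)^{13}}$. For fixed $m\ge0$ it follows that
\begin{align*}
\sup_t\|\partial_t^mu_K\|_{C^\alpha}\le C_m\tau_K^{-m-1}d_Kk_K^\alpha\le C_m2^{-(1-\alpha)q^{13}+C_mq^{25/2}}.
\end{align*}
The fields of one generation have disjoint supports in time, and this bound is summable in $q$.
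\end{proof}

All the test functions below are, at each time, real functions on $\TT^2$ with an entire extension to $\mathbb C^2$. We call such functions \emph{entire}. Let $|f|_\rho$ be the supremum of $|f|$ on the strip $\{|\mathrm{Im}\,z_1|,|\mathrm{Im}\,z_2|\le\rho\}$. For a node $J$ of generation $q$, and for scalar or vector valued $f$, define
\begin{align*}
[f]_J:=\max\big\{\|f\|,\ 4^{-q}|f|_{1/k_J}\big\}.
\end{align*}
Note that $[f]_K\le[f]_P$ when $K$ is a child of $P$.

In the next two lemmas $K$ is a child of $P$ of generation $q$, the function $f$ is entire, $s>0$ and $k:=k_K$.

\begin{lemma}\label{lem:shear}
Let $|\lambda|\le1$, and let $T$ be a product of at most two functions $\sn_{K'},\cs_{K'}$ with $K'$ in the block of $K$. Then $F:=TU^\lambda_Kf$ satisfies
\begin{align}\label{eq:positive}
\|F\|_s\lesssim k^s[f]_P,\qquad [\nabla F]_K\lesssim k[f]_P .
\end{align}
Moreover,
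\begin{align}
[\cs_KU_Kf]_K&\le(1+2^{-q})[f]_P,\label{eq:sharp1}\\
[\nabla U_Kf]_K&\le(1+2^{1-q})\,\sigma_K[\nabla f]_P\qquad\text{if $K$ is branching.}\label{eq:sharp2}
\end{align}
\end{lemma}

\begin{proof}
Let $z=x+iy$ with $|y_1|,|y_2|\le2/k$. By \eqref{eq:small},
\begin{align}\label{eq:strip}
|S^\lambda_K(z)-S^\lambda_K(x)|\le\frac3k+6d_K\le\frac{6\cdot2^{-10q}}{k_P}\le\frac1{2k_P}.
\end{align}
Cauchy's estimate then gives $|U^\lambda_Kf(z)-U^\lambda_Kf(x)|\lesssim2^{-10q}|f|_{1/k_P}\le[f]_P$. Since $|T|_{2/k}\lesssim1$, we obtain
\begin{align*}
\|F(\cdot+iy)\|\lesssim[f]_P,\qquad |F|_{2/k}\lesssim4^q[f]_P .
\end{align*}
Parseval's identity at the four points $y=(\pm2/k,\pm2/k)$ yields $\sum_\xi\exp(4|\xi|/k)|\hat F(\xi)|^2\lesssim[f]_P^2$. This proves the bounds on $\|F\|_s$ and $\|\nabla F\|$. The bound on $|\nabla F|_{1/k}$ is Cauchy's estimate, and \eqref{eq:positive} follows.

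Next, $\|\cs_KU_Kf\|^2=\|\cs_Kf\|^2=\|f\|^2\pm\int\cos(2kx_{e'})f^2\,dx$. Shifting the contour, the last integral is at most
\begin{align*}
\exp(-2k/k_P)\,|f|^2_{1/k_P}\le\exp(-2^{10q})\,16^q[f]_P^2\le2^{-q}[f]_P^2
\end{align*}
in absolute value. Also $|\cs_K|_{1/k}\le3$, and $|U_Kf|_{1/k}\le|f|_{1/k_P}\le4^{q-1}[f]_P$ by \eqref{eq:strip}. This proves \eqref{eq:sharp1}, and shows that $[U_Kf]_K\le[f]_P$.

Finally, $\nabla U_Kf=U_K\nabla f+\sigma_K(\cs_KU_K\partial_ef)\,\mathbf e_{e'}$. Thus \eqref{eq:sharp2} follows from \eqref{eq:sharp1} and $\sigma_K\ge2^q$.
\end{proof}

\begin{lemma}\label{lem:negative}
We have
\begin{align}
\|\sn_K\partial_ef\|_{-s}&\lesssim k^{-s}[\nabla f]_P,\label{eq:neg1}\\
\|\partial_{e'}(\cs_KU_Kf)\|_{-s}&\lesssim k^{-s}\big(k[f]_P+(1+\sigma_K)[\nabla f]_P\big).\label{eq:neg2}
\end{align}
\end{lemma}

\begin{proof}
For every smooth $f$, the two functions on the left have mean zero. Up to constants, their $L^2$ norms are at most $\|\nabla f\|$ and $k\|f\|+(1+\sigma_K)\|\nabla f\|$ respectively. Write $f=f^{\rm lo}+f^{\rm hi}$, where $f^{\rm lo}$ contains the modes with $|\xi_{e'}|\le k/2$.

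Since $k/k_P\ge2^{10q}$ and $\log k=O(q^{13})$, Parseval's identity on the strip gives
\begin{align*}
\|f^{\rm hi}\|\lesssim\exp(-k/(2k_P))\,4^q[f]_P\lesssim k^{-s}[f]_P .
\end{align*}
In the same way $\|\nabla f^{\rm hi}\|\lesssim k^{-s}[\nabla f]_P$. So the contribution of $f^{\rm hi}$ is controlled by its $L^2$ norm.

It remains to check that $f^{\rm lo}$ produces only modes with $|\xi_{e'}|\ge k/2$. This is clear in \eqref{eq:neg1}. For \eqref{eq:neg2}, note that
\begin{align*}
\cs_KU_K\exp(i\xi\cdot x)=\exp(i\xi\cdot x)\ \cs_K\exp(i\xi_ed_K\sn_K).
\end{align*}
The function $\cs_K\exp(i\xi_ed_K\sn_K)$ is the derivative of a $2\pi/k$-periodic function of $x_{e'}$. Its frequencies are therefore nonzero multiples of $k$.
\end{proof}

\section{Absence of anomalous dissipation}\label{sec:absence}

We first recall the standard well-posedness result.

\begin{lemma}\label{lem:wp}
Let $u\in\mathcal U$, $s>0$ and $\theta_0\in L^2$. Equation \eqref{eq:main} has a unique distributional solution $\theta\in L^\infty_tL^2_x\cap L^2_tH^s_x$. It is continuous in time with values in $L^2$, and
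\begin{align}\label{eq:energy}
\frac12\|\theta_t\|^2+\kappa\int_0^t\|\theta_r\|_s^2\,dr=\frac12\|\theta_0\|^2\qquad\text{for all }t\in[0,1].
\end{align}
\end{lemma}

\begin{proof}
Existence follows by Galerkin approximation. Let $\beta:=\min\{s,1\}$, choose $\alpha\in(0,1)$ with $\alpha+2\beta>1$, and denote mollification in space by a subscript $\varepsilon$. The commutator identity of \cite{CoETi94} gives
\begin{align*}
\|(u\theta)_\varepsilon-u_\varepsilon\theta_\varepsilon\|\lesssim\varepsilon^{\alpha+\beta}\|u\|_{C^\alpha}\|\theta\|_\beta,
\qquad\text{while}\qquad
\|\nabla\theta_\varepsilon\|\lesssim\varepsilon^{\beta-1}\|\theta\|_\beta .
\end{align*}
Hence the flux $\langle(u\theta)_\varepsilon,\nabla\theta_\varepsilon\rangle$ tends to zero in $L^1_t$. So \eqref{eq:energy} holds for the weakly continuous representative of any solution. This implies uniqueness and strong continuity.
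\end{proof}

Fix $s$ and $\kappa$, and write $\theta:=\theta^\kappa$. Let $I=[a,b]$ be a time interval, and let $\phi$ be a smooth function on $I\times\TT^2$ whose spatial mean is constant. Define
\begin{align*}
Q(I):=\kappa\int_I\|\theta\|_s^2\,dt,\qquad
E(\phi;I):=\Big(\kappa\int_I\|\phi\|_s^2\,dt\Big)^{1/2}+\Big(\frac1\kappa\int_I\|\partial_t\phi+u\cdot\nabla\phi\|_{-s}^2\,dt\Big)^{1/2}.
\end{align*}
Testing \eqref{eq:main} with $\phi$ and using the Cauchy--Schwarz inequality, we get
\begin{align}\label{eq:duality}
|\langle\theta_t,\phi_t\rangle-\langle\theta_a,\phi_a\rangle|\le Q(I)^{1/2}E(\phi;I)\qquad\text{for all }t\in I .
\end{align}

We now build test functions for the field of Section~\ref{sec:field}. For a type $i$ put
\begin{align*}
\gamma_i:=\kappa k_i^{2s}\tau_i,\qquad \mu(\gamma):=\min\{\gamma,\gamma^{-1}\},
\end{align*}
and write $\gamma_K:=\gamma_i$ for the nodes of type $i$. A node is \emph{resolved} if $\gamma_K\le1$, and the roots are resolved by convention. Only finitely many nodes are resolved, because $\log k_i\ge(q-1)^{13}$ and $\log(1/\tau_i)=O(q^{25/2})$ in generation $q$. The dissipation will be measured by
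\begin{align*}
W_q:=\sum_{i\in\cB_q\cup\cT_q}\omega_i\,\mu(\gamma_i),\qquad W:=\sum_{q\ge q_0}W_q^{1/2}.
\end{align*}

We also need a refinement of $W_q$. For a node $K$ of generation $q$, let $m_K:=\mu(\gamma_K)$ if its parent is resolved, and $m_K:=4^{1-q}\mu(\gamma_K)$ otherwise. Then set
\begin{align*}
\widetilde W_q:=\sum_{K\text{ of generation }q}\delta_K^2m_K\le W_q .
\end{align*}

Given a node $J$ and an entire function $f$, put $f^J:=f$. For a descendant $K$ of $J$ with parent $P$, put $f^K:=U_Kf^P$ if $K$ is resolved, and $f^K:=f^P$ otherwise. For $t\in J$ define
\begin{align}\label{eq:trial}
\phi^{J,f}_t:=f+\sum_{K}\big(U_K^{\lambda_K(t)}f^P-f^P\big),
\end{align}
where the sum runs over the resolved descendants of $J$. This function is smooth and has constant mean. It equals $f$ at every time that is not interior to the pulse of a child of $J$.

\begin{lemma}\label{lem:trial}
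If $J$ is a branching node, then
\begin{align*}
E(\phi^{J,f};J)\lesssim(\kappa|J|)^{1/2}\|f\|_s+\frac{[\nabla f]_J}{G_J}\,\pi_J^{1/2}\,W .
\end{align*}
If $J$ is a root, $W$ can be replaced by $\sum_q\widetilde W_q^{1/2}$.
\end{lemma}

\begin{proof}
Let $\phi:=\phi^{J,f}$ and $A:=[\nabla f]_J/G_J$. Since $\prod_q(1+2^{1-q})<\infty$, iterating \eqref{eq:sharp2} gives $[\nabla f^P]_P\lesssim AG_P$ for $P=J$ and for all its branching descendants $P$. If $P\ne J$ is not resolved, the last factor $\sigma_P$ is absent from this iteration. Thus every child $K$ of $P$, of generation $q$, satisfies
\begin{align}\label{eq:amplitude}
d_K[\nabla f^P]_P\lesssim A\delta_K,
\end{align}
with an additional factor $2^{1-q}$ on the right when $P\neq J$ is not resolved.

Let $K$ be resolved. Its term in \eqref{eq:trial} is supported in $\hat K$. By \eqref{eq:chain} and \eqref{eq:positive},
\begin{align*}
\kappa\int_{\hat K}\|U_K^{\lambda_K(t)}f^P-f^P\|_s^2\,dt\lesssim\kappa\tau_Kk_K^{2s}\,d_K^2[\nabla f^P]_P^2=\mu(\gamma_K)\,d_K^2[\nabla f^P]_P^2 .
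\end{align*}
On $\hat K\setminus K$ the sum \eqref{eq:trial} telescopes to $U_K^{\lambda_K(t)}f^P$. So $\partial_t\phi+u\cdot\nabla\phi=0$ there, by \eqref{eq:exact}.

Let $K$ be unresolved. On $\hat K\setminus K$ we have $\phi=f^P$, hence $\partial_t\phi+u\cdot\nabla\phi=u_K\cdot\nabla f^P$. By \eqref{eq:neg1},
\begin{align*}
\frac1\kappa\int_{\hat K}\|u_K\cdot\nabla f^P\|_{-s}^2\,dt\lesssim\frac{d_K^2[\nabla f^P]_P^2}{\kappa\tau_Kk_K^{2s}}=\mu(\gamma_K)\,d_K^2[\nabla f^P]_P^2 .
\end{align*}
At all remaining times, both $u$ and $\partial_t\phi$ vanish.

Pulses of the same generation do not overlap. The triangle inequality over generations therefore gives
\begin{align*}
E(\phi;J)\lesssim(\kappa|J|)^{1/2}\|f\|_s+\sum_q\Big(\sum_K\mu(\gamma_K)\,d_K^2[\nabla f^P]_P^2\Big)^{1/2},
\end{align*}
where the inner sum runs over the descendants of $J$ of generation $q$. Both claims now follow from \eqref{eq:amplitude} and \eqref{eq:weights}.
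\end{proof}

For a trigonometric polynomial $f$, let $\phi^f$ be the function on $[0,1]$ equal to $\phi^{J_1,f}$ on $J_1$ and to $\phi^{J_2,f}$ on $J_2$. It is smooth. It equals $f$ at $t=0$, at $t=1$, and at the initial time of every block of generation $q_0$. By Lemma~\ref{lem:trial},
\begin{align}\label{eq:global}
E(\phi^f;[0,1])\le C_f\Big(\kappa^{1/2}+\sum_q\widetilde W_q^{1/2}\Big).
\end{align}

\begin{proposition}\label{prop:absence}
Let $s>0$. If $\sum_q\widetilde W_q^{1/2}\to0$ as $\kappa\downarrow0$, then \eqref{eq:no.anomaly} holds for every $\theta_0\in L^2$.
\end{proposition}

\begin{proof}
By \eqref{eq:energy}, the maps $\theta_0\mapsto D_s^\kappa(\theta_0)^{1/2}$ and $\theta_0\mapsto\|\theta_1^\kappa-\theta_0\|$ are seminorms bounded by $2\|\theta_0\|$. So we may assume that $\theta_0$ is a trigonometric polynomial. Let $D:=D_s^\kappa(\theta_0)$ and $E:=E(\phi^{\theta_0};[0,1])$. By \eqref{eq:energy} and \eqref{eq:duality},
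\begin{align*}
D+\frac12\|\theta_1-\theta_0\|^2=\|\theta_0\|^2-\langle\theta_1,\theta_0\rangle\le D^{1/2}E .
\end{align*}
Hence $D\le E^2$ and $\|\theta_1-\theta_0\|\le E$. Finally, $E\to0$ by \eqref{eq:global}.
\end{proof}

\section{Presence of anomalous dissipation}\label{sec:presence}

The next proposition shows that the weight of the resonant types is actually dissipated.

\begin{proposition}\label{prop:presence}
Fix $s>0$, $M\ge1$, $\nu\in\{1,2\}$ and a trigonometric polynomial $\psi$. Suppose that $\kappa\in(0,1)$, $q\ge q_0$ and a nonempty set $\mathcal I\subset\cB_q\cup\cT_q$ satisfy the following conditions:
\begin{itemize}
\item $W\le M$;
\item all branching nodes of generation less than $q$ are resolved;
\item $1/M\le\gamma_i\le1$ for every $i\in\mathcal I$.
\end{itemize}
Put $\Omega:=\sum_{i\in\mathcal I}\omega_i$. Then, for every $\theta_0\in L^2$,
\begin{align*}
|\langle\theta_0,\partial_\nu\psi\rangle|^2\le C(1+\Omega^{-1})\,D_s^\kappa(\theta_0),
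\end{align*}
where $C$ is independent of $\kappa$, $q$, $\mathcal I$ and $\theta_0$.
\end{proposition}

\begin{proof}
In this proof the constants may depend on $M$ and $\psi$. Let $D:=D^\kappa_s(\theta_0)$.

\emph{Step 1}. We define test functions on the descendants of the root $J_\nu$. Put $g_{J_\nu}:=\psi$ and $f_{J_\nu}:=\partial_\nu\psi$. For a child $K$ of $P$, put
\begin{align*}
g_K:=\cs_KU_Kg_P,\qquad f_K:=\frac{\partial_{e'}g_K}{G_K},\qquad h_K:=U_K^{-1}f_K .
\end{align*}
By \eqref{eq:chain},
\begin{align}\label{eq:h}
G_Kh_K=-k_K\sn_Kg_P+\cs_K\partial_{e'}g_P+\sigma_K\cs_K^2\,\partial_eg_P .
\end{align}
Over the four nodes of a block $B$, the functions $\sn_K$ and $\cs_K$ average to $0$, and $\cs_K^2$ averages to $1$. Since $\sigma_K/G_K=1/G_P$, we obtain the exact identity
\begin{align}\label{eq:average}
\frac14\sum_{K\text{ in }B}h_K=f_P .
\end{align}

Iterating \eqref{eq:sharp1} gives $[g_P]_P\lesssim1$, and then $[\nabla g_P]_P\lesssim k_P$ by \eqref{eq:positive}. Also $(1+\sigma_K)k_P\le k_K$ by \eqref{eq:small}. So \eqref{eq:h} expresses $\delta_Kh_K$ as a sum of three terms $T\zeta$, with $T$ as in Lemma~\ref{lem:shear} and $[\zeta]_P\lesssim1$. For $K'$ in the block of $K$ and $\lambda\in[0,1]$, the estimates \eqref{eq:positive} and \eqref{eq:neg2} yield
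\begin{align}\label{eq:hbounds}
\|U^\lambda_{K'}h_K\|_s\lesssim\frac{k_K^s}{\delta_K},\qquad
[\nabla U_{K'}h_K]_{K'}\lesssim\frac{k_K}{\delta_K},\qquad
\|f_K\|_{-s}\lesssim\frac{k_K^{-s}}{\delta_K}.
\end{align}

\emph{Step 2}. Let $K$ have generation $j$. Denote its block by $B_K$, and the initial time of this block by $t_K$. We define a smooth function $\phi$ on $B_K$ as follows. For each of the four nodes $K'$ of the block,
\begin{align*}
\phi_t:=U_{K'}^{\lambda_{K'}(t)}h_K\quad\text{on }\hat K'\setminus K',
\qquad
\phi:=\phi^{K',\,U_{K'}h_K}\quad\text{on }K'.
\end{align*}
On $\hat K'\setminus K'$ it solves the transport equation, by \eqref{eq:exact}. We apply Lemma~\ref{lem:trial} on each $K'$, together with \eqref{eq:hbounds} and \eqref{eq:weights}. This gives
\begin{align*}
E(\phi;B_K)\lesssim\frac{\gamma_K^{1/2}}{\delta_K}+\frac{k_K}{\delta_KG_K}\,\frac{\delta_K}{w_j^{1/2}}\,W
\lesssim\frac{\gamma_K^{1/2}+w_j^{-1/2}}{\delta_K}.
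\end{align*}
For a terminal block, $\phi$ is constant in time on each $K'$ and the term containing $W$ is absent.

Call $t\in K$ \emph{free} if it is not interior to the pulse of a child of $K$. We have $\phi_{t_K}=h_K$, and $\phi_t=f_K$ at every free $t\in K$. So \eqref{eq:duality} gives
\begin{align}\label{eq:step}
|\langle\theta_t,f_K\rangle-\langle\theta_{t_K},h_K\rangle|\lesssim Q(B_K)^{1/2}\,\frac{\gamma_K^{1/2}+w_j^{-1/2}}{\delta_K}
\qquad\text{for every free }t\in K .
\end{align}
The free times include the initial times of the blocks of children of $K$, and the whole right half of $K$.

\emph{Step 3}. Among the descendants of $J_\nu$, \emph{select} the branching nodes of generations $q_0,\dots,q-1$, and the nodes of generation $q$ with type in $\mathcal I$. Let $\Omega_j:=w_j$ for $j<q$, and $\Omega_q:=\Omega$. Give a selected node of generation $j$ the mass $p_K:=2\delta_K^2/\Omega_j$, and give the root the mass $1$. By \eqref{eq:weights}, the masses of the selected children of a node $P$ add up to $2\pi_P=p_P$.

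Summing over the selected nodes of generation $j$, define
\begin{align*}
b_j:=\sum_Kp_K\langle\theta_{t_K},h_K\rangle=\sum_Kp_K\langle\theta_{t_K},f_P\rangle ,
\end{align*}
where $P$ is the parent of $K$. The two expressions agree by \eqref{eq:average}.

For $j<q$, use the first expression for $b_j$ and the second for $b_{j+1}$. Then \eqref{eq:step} and the Cauchy--Schwarz inequality give
\begin{align*}
|b_{j+1}-b_j|
\lesssim\frac1{w_j}\sum_KQ(B_K)^{1/2}\,\delta_K\big(\gamma_K^{1/2}+w_j^{-1/2}\big)
\lesssim\frac{D^{1/2}}{w_j}\Big(\sum_K\delta_K^2\big(\gamma_K+w_j^{-1}\big)\Big)^{1/2},
\end{align*}
since $\sum_KQ(B_K)\le4D$. These nodes are resolved, so $\sum_K\delta_K^2\gamma_K\le W_j\le M^2$. Moreover $\sum_K\delta_K^2\le w_j$. Recalling that $w_j\ge j^2$, we conclude that
\begin{align}\label{eq:middle}
|b_q-b_{q_0}|\lesssim D^{1/2}\sum_jw_j^{-1}\lesssim D^{1/2}.
\end{align}

\emph{Step 4}. It remains to estimate the first and the last average. The number $b_{q_0}$ is a convex combination of the values $\langle\theta_{t_K},\partial_\nu\psi\rangle$. Applying \eqref{eq:duality} and \eqref{eq:global} to $\phi^{\partial_\nu\psi}$, we get
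\begin{align}\label{eq:first}
|b_{q_0}-\langle\theta_0,\partial_\nu\psi\rangle|\lesssim D^{1/2}.
\end{align}

Now let $K$ be a selected node of generation $q$. By the last bound in \eqref{eq:hbounds},
\begin{align*}
\frac1{\tau_K}\int_K|\langle\theta_t,f_K\rangle|\,dt\le\Big(\frac{Q(K)}{\kappa\tau_K}\Big)^{1/2}\|f_K\|_{-s}\lesssim\frac{Q(K)^{1/2}}{\gamma_K^{1/2}\delta_K}.
\end{align*}
Average \eqref{eq:step} over the right half of $K$, and use $1/M\le\gamma_K\le1$. This gives $|\langle\theta_{t_K},h_K\rangle|\lesssim Q(B_K)^{1/2}/\delta_K$, and therefore
\begin{align}\label{eq:last}
|b_q|\lesssim\frac1\Omega\sum_KQ(B_K)^{1/2}\delta_K\lesssim\frac{D^{1/2}}{\Omega^{1/2}}.
\end{align}
The proposition follows from \eqref{eq:middle}, \eqref{eq:first} and \eqref{eq:last}.
\end{proof}

If $\theta_0$ is not constant, then $\langle\theta_0,\partial_\nu\psi\rangle\neq0$ for some $\nu$ and $\psi$. To prove an anomaly for all nonconstant data, it is thus enough to verify the hypotheses of Proposition~\ref{prop:presence} with $M$ and $\Omega^{-1}$ bounded.

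\section{Dependence on the order of the dissipation}\label{sec:order}

\subsection{Counting resonances}
Fix $s>0$. In this section, how large $q$ and how small $\kappa$ must be is allowed to depend on $s$. Put
\begin{align*}
\Lambda:=\log(1/\kappa),\qquad Y_q:=2sq^{13}-q^{12},
\qquad\text{so that}\qquad Y_q-Y_{q-1}=(26s+o(1))q^{12}.
\end{align*}
For small $\kappa$, let $q_*$ be the largest integer with $Y_{q_*}\le\Lambda$. Then $q_*\to\infty$ as $\kappa\downarrow0$.

By \eqref{eq:branching}, every $i\in\cB_q$ satisfies
\begin{align}\label{eq:parabola}
\log\gamma_i=Y_q-\Lambda+A_qs^2-A_q(r_i-s)^2+O(1)=Y_q-\Lambda+O(q^{10}).
\end{align}
In particular, for large $q$,
\begin{align}
\log\gamma_i&\le Y_q-\Lambda-sq^{12}&&\text{for }i\in\cB_j,\ j<q,\label{eq:before}\\
\log\gamma_i&\ge Y_{q-1}-\Lambda+sq^{12}&&\text{for }i\in\cB_q .\label{eq:after}
\end{align}
Split $W_q=W_q^{\cB}+W_q^{\cT}$ according to the two families of types. For an interval $I$, let $I^*$ be the concentric closed interval of twice the length.

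\begin{lemma}\label{lem:count}
The following statements hold.
\begin{itemize}
\item[(a)] For all $\kappa$ and $q$, we have $W_q^{\cB}\lesssim\eta_q\mathbf 1_{I_q^*}(s)+q^{-3}$.
\item[(b)] $\displaystyle\limsup_{\kappa\downarrow0}\sum_q(W_q^{\cB})^{1/2}\lesssim\limsup_{q\to\infty}\big(\eta_q\mathbf 1_{I_q^*}(s)\big)^{1/2}$.
\item[(c)] If $s\in I_q$ and $\kappa$ is such that $\max_{i\in\cB_q}\gamma_i=1$, then $\gamma_i\gtrsim1$ for at least $q^3$ types $i\in\cB_q$.
\end{itemize}
\end{lemma}

\begin{proof}
The numbers $v_i:=A_q^{1/2}(r_i-s)$ form an arithmetic progression with step $q^{-3}$. By \eqref{eq:parabola}, $\log\gamma_i=z-v_i^2+O(1)$ for some $z$ independent of $i$. Hence $\mu(\gamma_i)\lesssim2^{-|z-v_i^2|}$.

Any interval of length one contains $v_i^2$ for at most $2(q^3+1)$ indices $i$. This gives $W_q^{\cB}\lesssim\eta_q$. If $s\notin I_q^*$, the $v_i$ all have the same sign and $|v_i|\ge q^3/2$. Consecutive values of $v_i^2$ then differ by at least $1$, so that $W_q^{\cB}\lesssim q^{-3}$. This proves (a).

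For small $\kappa$, \eqref{eq:before} gives $W_q^{\cB}\le q^32^{-q_*}$ when $q<q_*$. Likewise, \eqref{eq:after} gives $W_q^{\cB}\le q^32^{-q}$ when $q>q_*+1$. Only the generations $q_*$ and $q_*+1$ contribute to the limit, and (b) follows from (a).

If $s\in I_q$, at least $q^3$ of the points $r_i$ lie within distance $\ell_qq^{-3}$ of $s$. For these points $v_i^2\le1$. Moreover $z\ge-O(1)$ when $\max_i\gamma_i=1$, and (c) follows.
\end{proof}

\subsection{Choice of the intervals}

\begin{lemma}\label{lem:intervals}
For every $G_{\delta\sigma}$ set $\Sigma\subset(0,\infty)$ there are $I_q,\eta_q$ satisfying \eqref{eq:data} such that
\begin{align*}
\limsup_{q\to\infty}\eta_q\mathbf 1_{I_q}(s)>0\quad\text{if }s\in\Sigma,
\qquad
\lim_{q\to\infty}\eta_q\mathbf 1_{I^*_q}(s)=0\quad\text{if }s\notin\Sigma .
\end{align*}
\end{lemma}

\begin{proof}
Write $\Sigma=\bigcup_{m\ge1}\bigcap_{l\ge1}O_{m,l}$, where the sets $O_{m,l}$ are open and decreasing in $l$, and $O_{m,1}=(0,\infty)$. Take a Whitney cover of each $O_{m,l}$ by compact intervals $I$ with $I^*\subset O_{m,l}$, such that every point lies in finitely many of the $I^*$. Enumerate all the triples $(m,l,I)$, and associate with each of them the pair $(I,1/m)$.

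If $s\in\Sigma$, there is an $m$ for which infinitely many triples $(m,l,I)$ have $s\in I$. If $s\notin\Sigma$, then for each $m$ only finitely many triples have $s\in I^*$. So this sequence of pairs has the two required limits.

To ensure \eqref{eq:data}, start at $q=2$ with the pair $([1,2],1)$. Repeat the current pair until the next one satisfies \eqref{eq:data}, and then move on to it. Each pair is used a finite, positive number of times, so the limits are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $\Sigma(u)$ is a $G_{\delta\sigma}$ set for every $u\in\mathcal U$. For fixed $\kappa$ and $\theta_0$, the function $s\mapsto D_s^\kappa(\theta_0)$ is lower semicontinuous. Indeed, suppose that $s_n\to s$, and pass to a subsequence along which the lower limit of the dissipations is attained. Any weak-$*$ limit point in $L^\infty_tL^2_x$ of the corresponding solutions solves \eqref{eq:main} with exponent $s$. By lower semicontinuity on finite sets of Fourier modes, its dissipation is at most that lower limit. By Lemma~\ref{lem:wp}, it is the solution with exponent $s$.

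Let $\{f_l\}$ be a countable dense subset of $L^2$. Since $(D^\kappa_s)^{1/2}$ is a seminorm bounded by the $L^2$ norm,
\begin{align*}
\Sigma(u)=\bigcup_{l,m}\ \bigcap_n\ \bigcup_{\kappa<1/n}\{s\,:\,D_s^\kappa(f_l)>1/m\}.
\end{align*}
The innermost unions are open, so $\Sigma(u)$ is a $G_{\delta\sigma}$ set.

Conversely, let $\Sigma$ be a $G_{\delta\sigma}$ set. Build $u$ from the sequences of Lemma~\ref{lem:intervals}, without terminal types. It has the stated regularity by Lemma~\ref{lem:regularity}. If $s\notin\Sigma$, then $W\to0$ as $\kappa\downarrow0$ by Lemma~\ref{lem:count}(b). Proposition~\ref{prop:absence} then gives (ii).

If $s\in\Sigma$, there are $\eta>0$ and infinitely many $q$ with $s\in I_q$ and $\eta_q\ge\eta$. For each such $q$, choose $\kappa_q$ so that $\max_{i\in\cB_q}\gamma_i=1$. By \eqref{eq:parabola}, $\log(1/\kappa_q)=Y_q+O(q^{10})$, so $\kappa_q\to0$. For large $q$, the hypotheses of Proposition~\ref{prop:presence} hold with $M$ independent of $q$:
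\begin{itemize}
\item $W\lesssim1$ by Lemma~\ref{lem:count}(b);
\item the earlier generations are resolved by \eqref{eq:before};
\item Lemma~\ref{lem:count}(c) provides a set $\mathcal I$ with $\Omega\ge q^3\cdot\eta_qq^{-3}\ge\eta$.
\end{itemize}
This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Take $I_q:=[1,2]$ and $\eta_q:=1/q$, and include the terminal types \eqref{eq:terminal}. The regularity of $u$ is again given by Lemma~\ref{lem:regularity}. By Lemma~\ref{lem:count}(b), $\sum_q(W_q^{\cB})^{1/2}\to0$ as $\kappa\downarrow0$, for every $s$. For a terminal type $n\in\cT_q$,
\begin{align}\label{eq:leaves}
\log\gamma_n=Y_{q-1}-\Lambda-q^{11}+2(s-s_0)n+O(1).
\end{align}

\emph{Step 1}. Suppose that $s\le s_0$. Let $K$ be a terminal node of large generation $q$, with parent $P$. Comparing \eqref{eq:leaves} with \eqref{eq:parabola} gives $\gamma_K\le2^{-q}\gamma_P$. If $P$ is resolved, it follows that $m_K\le2^{-q}$. If it is not, then $m_K\le4^{1-q}\le2^{-q}$ by definition.

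So for large $q$ the terminal nodes contribute at most $q^{13}2^{-q}$ to $\widetilde W_q$, uniformly in $\kappa$. For each fixed $q$, their contribution tends to zero with $\kappa$. By dominated convergence $\sum_q\widetilde W_q^{1/2}\to0$, and Proposition~\ref{prop:absence} gives \eqref{eq:no.anomaly}.

\emph{Step 2}. Suppose that $s>s_0$. We show that $W\lesssim1$ for small $\kappa$. Put $\beta:=2(s-s_0)$ and $n_q:=(\Lambda-Y_{q-1}+q^{11})/\beta$. Then \eqref{eq:leaves} reads $\log\gamma_n=\beta(n-n_q)+O(1)$, so
\begin{align*}
W_q^{\cT}\lesssim\sum_{n\in\cT_q}\omega_n2^{-\beta|n-n_q|}\lesssim1\qquad\text{for every }q .
\end{align*}

If $q>q_*+1$, then $n_q\le q^{11}/\beta$ while $n\ge q^{12}$. Hence $W_q^{\cT}\lesssim2^{-q}$.

If $q$ is large and $q\le q_*$, then
\begin{align*}
n_q\ge\frac{Y_{q_*}-Y_{q-1}}\beta\gtrsim(q_*-q+1)q^{12},
\qquad
\omega_n\le\Big(\frac{q^{12}}{n_q}\Big)^4(1+|n-n_q|)^4 .
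\end{align*}
It follows that $W_q^{\cT}\lesssim(q_*-q+1)^{-4}$. Only boundedly many generations are not covered by these two cases. Summing the square roots, we get $W\lesssim1$.

\emph{Step 3}. Still with $s>s_0$, we apply Proposition~\ref{prop:presence} with $q=q_*$. The branching nodes of earlier generations are resolved by \eqref{eq:before}. Since $Y_q\le\Lambda<Y_{q+1}$ and $\beta<2s$, for small $\kappa$ we have
\begin{align*}
2q^{12}\le n_q\lesssim q^{12}.
\end{align*}
Let $n:=\lfloor n_q-C\rfloor$, with a sufficiently large constant $C$ independent of $\kappa$. For small $\kappa$ this integer belongs to $\cT_q$, and it satisfies $1\lesssim\gamma_n\le1$ and $\omega_n\gtrsim1$. Thus Proposition~\ref{prop:presence} applies with $\mathcal I=\{n\}$ for \emph{every} small $\kappa$, with $M$ and $\Omega^{-1}$ bounded. Therefore $\liminf_{\kappa\downarrow0}D_s^\kappa(\theta_0)>0$ for every nonconstant $\theta_0$.
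\end{proof}

\end{document}
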